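\documentclass[english,12pt,a4paper]{article}
\usepackage{babel,amssymb,amsmath,hyperref}

\begin{document}

\begin{center}
{\LARGE Possible and impossible silhouettes\\[4pt] of traversable wormholes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
The inverse problem for light passing through an arbitrary static spherically symmetric wormhole is considered.
Necessary and sufficient conditions are found for any finite set of circles to be the ring edges of an inner
silhouette. For the first three edges in the image of a Lambertian screen they are $b_{270}<3b_{90}$ and
$27/b_{270}^2<2/b_{90}^2+25/b_{450}^2$. A similar criterion is obtained for the positions and fluxes of three
images of a star. It is shown that the whole infinite sequence of rings fixes the bending of all transmitted rays
if and only if a certain logarithmic integral along the wormhole diverges. When it converges, as it does for the
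Ellis wormhole, an infinite-dimensional family of smooth wormholes with exactly the same rings, star images,
fluxes and time delays is constructed. Among analytic metrics the rings always fix the bending.
\end{abstract}

\section{Introduction}

In the paper \cite{Repin} Repin, Bugaev, Novikov and Novikov jr.\ constructed the images of stars and Lambertian
screens seen through the Ellis--Bronnikov--Morris--Thorne wormhole (WH) \cite{Ellis,Bronnikov,MT}, which we call
the Ellis WH for short. They found the first ring edges numerically and proposed the rings inside the silhouette
as a means of identifying a WH. The metric of a real WH is not known in advance, so two questions arise. Which
ring patterns can be produced by \emph{some} WH? How much does a pattern say about the WH that produced it?
In this work we answer both questions for all static spherically symmetric WHs with two asymptotically flat ends.

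The direct problem, in which the metric is given, is well studied. The exact lens equation and its solution for
the Ellis WH are given in \cite{Perlick,Muller}. Transmitted rays in other models and in the strong deflection
limit are treated in \cite{Shatskiy,Tsukamoto,Shaikh,Huang}, and more recent images are constructed in
\cite{Bugaev,Ishkaeva}. Ring radii were proposed as a way to measure the parameters of a model in
\cite{Shatskiy,Aratore}. The Abel inversion of \cite{Ghosh} requires rays with a turning point and a deflection
angle known for a continuum of impact parameters. A ray that crosses a WH has no turning point, and a silhouette
supplies only a discrete set of values.

The closest mathematical predecessors belong to seismology and geometry. It is known there that rays crossing
a layer cannot distinguish rearrangements of its profile \cite{GM,Croke}, and extremal discrete measures have been
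used in travel-time inversion \cite{GK}. We use these ideas, the Markov--Krein theory of moments \cite{KS}, and
Blaschke products, which play the same role here as in the usual proof of M\"untz's theorem \cite{Rudin}.
To our knowledge, Results 1--4 below are new.

The WHs we consider have the metric ($c=1$)
\begin{equation}
   ds^2=N^2(x)\left[dt^2-dx^2-\rho^2(x)\,d\Omega^2\right],\qquad -\infty<x<\infty ,
   \label{metric}
\end{equation}
where $d\Omega^2=d\theta^2+\sin^2\theta\,d\varphi^2$. The functions $N$ and $\rho$ are smooth and positive. As
$x\to\pm\infty$, $N$ has positive limits and $\rho'\to\pm1$; we set $N(+\infty)=1$. The masses of the mouths, the
number of throats and photon spheres, and the supporting matter are arbitrary. No mirror symmetry is assumed.
The Ellis WH has $N=1$ and $\rho^2=x^2+q^2$.

\section{Formulation of the problem}

As in \cite{Repin}, the observer is far away in space-1 ($x\to+\infty$), and the sources are far away in space-2
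($x\to-\infty$). An equatorial ray with impact parameter $b$ obeys $d\varphi/dt=b/\rho^2$ and
$(dx/dt)^2=1-b^2/\rho^2$. It crosses the WH exactly when $b<b_c=\min\rho$, and then it turns through the angle
\begin{equation}
   \Phi(b)=\int_{-\infty}^{\infty}\frac{b\,dx}{\rho\sqrt{\rho^2-b^2}} .
   \label{Phi}
\end{equation}
This function increases strictly from $\Phi(0)=0$. It tends to infinity as $b\to b_c$, because
$\rho^2-b_c^2=O\bigl((x-x_0)^2\bigr)$ near a point $x_0$ where $\rho=b_c$.

Let us put $s=\rho^{-2}$, $\sigma=b_c^{-2}$, $z=b^2$, and let $\mu$ be the image of the measure $dx/\rho^2$ under
the map $x\mapsto s$. The measure $\mu$ is finite. It gives positive weight to every open subinterval of
$[0,\sigma]$, since $\rho$ takes all values from $b_c$ to infinity. In this notation
\begin{equation}
   \frac{\Phi(b)}{b}=f_{1/2}(b^2),\qquad \Phi'(b)=f_{3/2}(b^2),\qquad
   f_p(z)=\int_0^\sigma\frac{d\mu(s)}{(1-sz)^p}.
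   \label{fp}
\end{equation}
We need three properties of such integrals.

\medskip\noindent\textbf{(A)}
\textit{Let $k=(k_1,\dots,k_n)$ be linearly independent continuous functions on $[0,\sigma]$, and let $C$ be the
convex cone of vectors $\int k\,d\nu$, where $\nu$ runs over all finite nonnegative measures. The vectors
$\int k\,d\mu$ produced by WHs with the given $b_c$ fill exactly the interior of $C$. Each of them is already
produced by a massless symmetric WH with one throat,}
\begin{equation}
   ds^2=dt^2-w^2(R)\,dR^2-(R^2+b_c^2)\,d\Omega^2 ,
   \label{wmetric}
\end{equation}
\textit{where $w$ is smooth, positive, even, and equal to $1$ for large $|R|$.}
\medskip

Indeed, if $\int k\,d\mu$ were on the boundary of $C$, a supporting hyperplane would give a vector $e\ne0$ with
$e\cdot k(s)\ge0$ and $\int e\cdot k\,d\mu=0$. Then $e\cdot k\equiv0$, contrary to linear independence.

Conversely, the metric (\ref{wmetric}) has the form (\ref{metric}) with $dx=w\,dR$, and it produces the vector
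\[
   \int_{-\infty}^\infty k\!\left(\frac1{R^2+b_c^2}\right)\frac{w(R)\,dR}{R^2+b_c^2}.
\]
This expression is linear in $w$, so these vectors form a convex set. Take $w\le1$ with $w=\epsilon$ for
$|R|\le1/\epsilon$; its vector tends to zero with $\epsilon$. By adding narrow even bumps to $w$ we approximate
any finite sum $\sum m_jk(s_j)$ with $m_j>0$ and $0<s_j\le\sigma$. Such sums are dense in $C$. A convex set in
$\mathbb R^n$ contains the interior of its closure, and (A) follows.

\medskip\noindent\textbf{(B)}
\textit{For $p>0$ and distinct $s_1,\dots,s_n\in[0,\sigma]$, a nontrivial sum $\sum_j e_j(1-s_jz)^{-p}$ has at
most $n-1$ zeros in $0<z<1/\sigma$. In particular, $\det\bigl[(1-s_jz_i)^{-p}\bigr]\ne0$ for distinct $z_i$ in
this interval.}
\medskip

To see this, put $y=1/z$ and write the sum as
\[
   \frac{y^p}{\Gamma(p)}\int_0^\infty \exp(-yt)\,t^{p-1}\sum_j e_j\exp(s_jt)\,dt .
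\]
A nontrivial sum of $n$ exponentials has at most $n-1$ real zeros. By Laguerre's rule, a Laplace transform has no
more real zeros in its region of convergence than the original has changes of sign
\cite[Part~V, Ch.~1]{PS}.

\medskip\noindent\textbf{(C)}
\textit{Let $p>0$, $0<z_1<z_2<z_3$ and $a_1,a_2,a_3>0$. A WH with $b_c^2>z_3$ and $f_p(z_i)=a_i^{-p}$ exists if
and only if}
\begin{equation}
   0>\frac{a_2-a_1}{z_2-z_1}>\frac{a_3-a_2}{z_3-z_2}.
   \label{slopes}
\end{equation}

For necessity, we have $f_p'=p\int s(1-sz)^{-p-1}d\mu>0$ and $f_p''=p(p+1)\int s^2(1-sz)^{-p-2}d\mu$.
The Cauchy--Schwarz inequality gives $f_pf_p''>(1+1/p)f_p'^2$, strictly because $\mu$ is not concentrated at one
point. This says that $f_p^{-1/p}$ is strictly decreasing and strictly concave, which implies (\ref{slopes}).

For sufficiency, write the straight line through $(z_1,a_1)$ and $(z_2,a_2)$ as $a_0(1-s_*z)$. By (\ref{slopes})
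it decreases and passes above $a_3>0$ at $z_3$, so $a_0>0$ and $0<s_*<1/z_3$. The point mass $a_0^{-p}$ at $s_*$
gives the required values of $f_p$ at $z_1,z_2$, and too small a value at $z_3$.

Now take $\sigma\in(s_*,1/z_3)$. The ratio $(1-sz_1)/(1-sz_2)$ increases with $s$, so the same two values are also
given by a pair of positive masses at $s=0$ and $s=\sigma$. The mass at $\sigma$ equals
\[
   \frac{a_2^{-p}-a_1^{-p}}{(1-\sigma z_2)^{-p}-(1-\sigma z_1)^{-p}}
\]
and has a positive limit as $\sigma\to1/z_3$. For $\sigma$ close to $1/z_3$ this pair therefore gives too large
a value at $z_3$. A convex combination of the two measures gives all three values, with positive masses at $0$,
$s_*$ and $\sigma$. By (B) the three corresponding vectors $k(s)=\bigl((1-sz_i)^{-p}\bigr)_{i=1}^3$ form a basis.
Hence $(a_i^{-p})$ is interior to $C$, and (A) supplies the WH.

\section{Images of individual stars}

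Consider a star in space-2 whose angular coordinates differ from those of the observer by an angle $\alpha$,
$0<\alpha<\pi$. It has one image for each $b$ with $\Phi(b)\equiv\pm\alpha\pmod{2\pi}$. The rays from the star
with impact parameters between $b$ and $b+db$ carry a power proportional to $2\pi b\,db$. In space-1 they leave
into the solid angle $2\pi|\sin\Phi|\,\Phi'\,db$. The factor $|\sin\Phi|=\sin\alpha$ and the redshift are the same
for all the images, so the flux of an image is
\begin{equation}
   F=\mathrm{const}\cdot b/\Phi'(b).
   \label{flux}
\end{equation}

\medskip\noindent\textbf{Result 1.}
\textit{Three points at distances $0<b_1<b_2<b_3$ from the center of the silhouette, with fluxes in the ratio
$F_1:F_2:F_3$, can occur among the images of one star seen through some WH if and only if the numbers
$U_i=(F_i/b_i)^{2/3}$ satisfy}
\begin{equation}
   0>\frac{U_2-U_1}{b_2^2-b_1^2}>\frac{U_3-U_2}{b_3^2-b_2^2}.
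   \label{stars}
\end{equation}
\textit{When this holds, the angle $\alpha$ can be prescribed at will.}
\medskip

Necessity follows from (\ref{fp}), (\ref{flux}) and (C) with $p=3/2$. If (\ref{stars}) holds, then (C) gives a WH
with $\Phi'(b_i)=b_i/F_i$. It remains to make the three rays come from the same star.

The six functions $(1-sz_i)^{-1/2}$ and $(1-sz_i)^{-3/2}$ are linearly independent, as one sees by continuing
a linear relation in $s$ to the singularities $1/z_3$, $1/z_2$, $1/z_1$ in turn. By (A), the vectors
$\bigl(\Phi(b_i),\Phi'(b_i)\bigr)\in\mathbb R^6$ attainable with the same $b_c$ form an open cone. Multiply our
vector by a large number. The cone then contains a ball of radius $2\pi\sqrt3$ around it. Within this ball we can
make each $\Phi(b_i)$ congruent to $\alpha$ modulo $2\pi$ without changing the $\Phi'(b_i)$. This completes the
proof.

The test (\ref{stars}) does not involve the distance, the masses, the luminosity of the star, or the numbers of
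revolutions of the rays. The exponent $2/3$ cannot be increased: the points $(b_i^2,U_i)$ can be arbitrarily
close to a sloping line, and a higher power of a positive nonconstant linear function is strictly convex.

\section{Inner silhouettes of an arbitrary wormhole}

Let us turn to the two infinite Lambertian screens of \cite{Repin}. Each covers half of the sky of space-2.
Screen-1 is visible where $\cos\Phi(b)<0$, and screen-2 where $\cos\Phi(b)>0$. The quantity $I_\nu/\nu^3$ is
conserved along rays, and the redshift is common to all of them. All the visible rings therefore have the same
specific intensity, as was pointed out for a uniform sky in \cite{Shatskiy}. For this reason we do not use the
graded intensity profiles of \cite{Repin}. The information about $\rho$ lies in the ring edges $b_{90}$,
$b_{270}$, $b_{450},\dots$, where the subscript is the value of $\Phi$ in degrees.

\medskip\noindent\textbf{Result 2.}
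\textit{Numbers $0<b_{90}<b_{270}<b_{450}$ are the first three edges of the screen image in some WH if and only
if}
\begin{equation}
   b_{270}<3\,b_{90},\qquad\qquad \frac{27}{b_{270}^2}<\frac{2}{b_{90}^2}+\frac{25}{b_{450}^2}.
   \label{three}
\end{equation}

We apply (C) with $p=1/2$. Here $a_i=(b_i/\Phi(b_i))^2$, so $a_1:a_2:a_3=z_1:z_2/9:z_3/25$. The first inequality
in (\ref{slopes}) becomes $z_2<9z_1$. The second becomes
\[
   25z_2(z_3-z_1)>225z_1(z_3-z_2)+9z_3(z_2-z_1),
\]
that is, $16z_2z_3+200z_1z_2>216z_1z_3$. Division by $8z_1z_2z_3$ gives (\ref{three}).

The same calculation for the Einstein rings, where $\Phi=\pi,2\pi,3\pi$, gives the criterion
\begin{equation}
   b_{360}<2\,b_{180},\qquad\qquad \frac{32}{b_{360}^2}<\frac{5}{b_{180}^2}+\frac{27}{b_{540}^2}.
\end{equation}
For the Ellis values quoted in \cite{Repin}, the inequalities (\ref{three}) read $0.94<1.41$ and $30.6<34.2$
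when $q=1$. By contrast, edges in the ratio $1:2:3$ cannot be produced by any WH (\ref{metric}).

Consider now any number of circles. Fix $b_c$ and angles $0<\gamma_1<\gamma_2<\dots$; for the screens
$\gamma_n=(n-\frac12)\pi$. We call a list $0<b_1<\dots<b_n<b_c$ \emph{admissible} if some WH with this $b_c$ has
$\Phi(b_i)=\gamma_i$ for $i\le n$. The limiting cases are described by finite sums
\begin{equation}
   \Phi_n^\pm(b)=\sum_j\frac{m_j^\pm\,b}{\sqrt{1-s_j^\pm b^2}},\qquad m_j^\pm>0,
   \label{sums}
\end{equation}
whose nodes $s_j^\pm$ are placed as follows:
\begin{center}
\begin{tabular}{c|c|c}
          & nodes of $\Phi_n^-$ & nodes of $\Phi_n^+$ \\ \hline
 $n=2l$   & $l$ points of $(0,\sigma)$ & $0$, $\sigma$ and $l-1$ points of $(0,\sigma)$ \\
 $n=2l+1$ & $0$ and $l$ points of $(0,\sigma)$ & $\sigma$ and $l$ points of $(0,\sigma)$
\end{tabular}
\end{center}
Each sum has $n$ free parameters. A term with $s_j>0$ is the angle accumulated in a cylinder $\rho=s_j^{-1/2}$ of
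length $m_j/s_j$.

\medskip\noindent\textbf{Result 3.}
\textit{Every $b_1\in(0,b_c)$ is admissible. If $b_1,\dots,b_n$ is admissible, then the equations
$\Phi_n^\pm(b_i)=\gamma_i$, $i\le n$, have exactly one solution of each of the two forms (\ref{sums}). The list
extended by $b_{n+1}\in(b_n,b_c)$ is admissible if and only if}
\begin{equation}
   \Phi_n^-(b_{n+1})<\gamma_{n+1}<\Phi_n^+(b_{n+1}).
   \label{next}
\end{equation}
\textit{Every admissible list is produced by a massless WH of the form (\ref{wmetric}).}
\medskip

We use the following theorem of Markov and Krein \cite[Ch.~II, \S3 and Ch.~III, \S1]{KS}. Continuous functions
$k_1,\dots,k_n$ on $[0,\sigma]$ form a Chebyshev system if $\det[k_i(s_j)]\ne0$ for all distinct $s_j$. For such
a system, each interior point of the cone $C$ is represented by exactly one positive measure of each of the two
types in the table. If $k_1,\dots,k_{n+1}$ is also a Chebyshev system, these two measures give the two extreme
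values of $\int k_{n+1}\,d\nu$ among all nonnegative measures representing that point.

Take $k_i(s)=b_i(1-sb_i^2)^{-1/2}$, and denote the cones for $n$ and $n+1$ functions by $C_n$ and $C_{n+1}$. By (B)
both systems are Chebyshev systems. By (A), admissibility means that $(\gamma_1,\dots,\gamma_n)$ is interior
to $C_n$. This proves the first and the last assertions, and also the existence and uniqueness of $\Phi_n^\pm$.

The difference $\Phi_n^+-\Phi_n^-$ contains at most $n+1$ distinct nodes and tends to $+\infty$ as $b\to b_c$.
By (B) its only zeros in $(0,b_c)$ are $b_1,\dots,b_n$, so it is positive at $b_{n+1}$. Thus the line
$\{(\gamma_1,\dots,\gamma_n,\gamma):\gamma\in\mathbb R\}$ meets $C_{n+1}$ in the segment
$\Phi_n^-(b_{n+1})\le\gamma\le\Phi_n^+(b_{n+1})$. Any WH that produces the first $n$ circles gives, by (A), a point
of this line interior to $C_{n+1}$. By convexity, the line meets the interior of $C_{n+1}$ exactly in the open
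segment. One more application of (A) gives (\ref{next}).

The functions $\Phi_n^\pm$ increase, so (\ref{next}) gives the exact interval in which the next edge can lie. For
example, in the case of the screens the step $n=1$ reads
\begin{equation}
   0<\frac{9}{b_{270}^2}-\frac1{b_{90}^2}<\frac{8}{b_c^2}.
\end{equation}
The first two edges thus give a sharp upper bound on the radius at which the rings accumulate.

\section{Wormholes with identical silhouettes}

Suppose now that all the rings are known exactly. Choose a finite nonempty set of angles $\alpha_j\in[0,\pi]$.
They may be positions of stars or of screen edges ($\alpha=\pi/2$). Let $\gamma_1<\gamma_2<\dots$ be all the
positive numbers congruent to some $\pm\alpha_j$ modulo $2\pi$, and let $\Phi(b_n)=\gamma_n$. We ask whether the
sequence $b_n$ determines the function $\Phi$. The answer depends on the integral
\begin{equation}
   S=\frac12\int_{-\infty}^{\infty}\ln\frac{\rho+b_c}{\rho-b_c}\;\frac{dx}{\rho}.
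   \label{S}
\end{equation}
It always converges at infinity. It is finite if all the global minima of $\rho$ have finite order, as for the
Ellis WH. It is infinite if, for example, $\rho=b_c$ on a segment.

\medskip\noindent\textbf{Result 4.}
\textit{(a) If $S=\infty$, every WH with the same $b_n$ has the same function $\Phi$.}

\textit{(b) If $S<\infty$, there is an infinite-dimensional family of WHs with pairwise different functions
$\Phi$ and the same $b_n$ as the given WH. The fluxes and arrival times of all the images of the chosen stars are
also the same. All the rays that come from space-1 and return to it are unchanged, and the change of the metric
decays faster than any power of $1/|x|$.}

\textit{(c) Two WHs with real-analytic $\rho$ and the same $b_n$ have the same function $\Phi$.}
\medskip

Since $b_n\to b_c$, the sequence fixes $b_c$, and we choose units in which $b_c=1$. Put $v=\rho^2-1\ge0$,
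$\zeta=\sqrt{1-b^2}$, $\zeta_n=\sqrt{1-b_n^2}$, and
\begin{equation}
   \Psi(\zeta)=\frac{\Phi(b)}{b}=\int_{-\infty}^\infty\frac{dx}{\rho\sqrt{v+\zeta^2}} .
   \label{Psi}
\end{equation}
Integrating under the integral sign, we find $\int_0^1\Psi\,d\zeta=S$. The number of indices with
$\zeta_n>\zeta$ equals the number with $\gamma_n<\Phi(b)$, which is $\kappa\Phi(b)+O(1)$ for a constant
$\kappa>0$. The integral of this number over $0<\zeta<1$ is $\sum\zeta_n$. A divergence can arise only at
$\zeta=0$, where $\Phi/\Psi\to1$. Therefore
\begin{equation}
   \sum_n\zeta_n<\infty\quad\Longleftrightarrow\quad S<\infty .
   \label{blaschke}
\end{equation}

Let us prove (a). For $\mathrm{Re}\,\zeta>0$ the principal root $\sqrt{v+\zeta^2}$ has a positive real part.
Hence (\ref{Psi}) defines a holomorphic function in this half-plane, with $\mathrm{Re}\,\Psi>0$. If $\tilde\Psi$
belongs to a second WH with the same $b_n$, then $(1+\Psi)^{-1}-(1+\tilde\Psi)^{-1}$ is bounded and vanishes at
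every $\zeta_n$. The zeros of a nonzero bounded holomorphic function in the half-plane satisfy the Blaschke
condition $\sum\mathrm{Re}\,\zeta_n/(1+|\zeta_n|^2)<\infty$ (see \cite[Ch.~15]{Rudin}, after mapping to the disk).
By (\ref{blaschke}) this condition fails. Hence $\Psi=\tilde\Psi$.

For (b) we first construct a function that vanishes at all the rings, and then a change of the metric that
produces it. Put
\begin{equation}
   B(\zeta)=\prod_n\frac{\zeta-\zeta_n}{\zeta+\zeta_n},\qquad
   H(\zeta)=B^3(\zeta)\exp\left(-\zeta^{1/2}-\zeta^{-1/2}\right).
   \label{H}
\end{equation}
By (\ref{blaschke}) the product is holomorphic off the half-line $\zeta\le0$. We have $|B|\le1$ for
$\mathrm{Re}\,\zeta\ge0$, so in this half-plane $H$ decreases faster than any power as $\zeta\to0$ and as
$\zeta\to\infty$. Further,
\[
   \frac{B'}{B}=\sum_n\left(\frac1{\zeta-\zeta_n}-\frac1{\zeta+\zeta_n}\right).
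\]
On the imaginary axis the $k$-th derivative of this sum is at most $2(k+1)!\,|\zeta|^{-k-2}\sum\zeta_n$ in modulus.
So the derivatives of $B$ there are bounded by powers of $1/|\zeta|$. It follows that
\[
   \chi(t)=-\frac1\pi\,\mathrm{Im}\,H\bigl(i\sqrt t\,\bigr),\qquad t>0,
\]
is smooth, and that $\chi$ and all its derivatives decrease faster than any power at $0$ and at $\infty$.
Cauchy's formula in the variable $\zeta^2$, with a cut along the negative axis, gives
\begin{equation}
   H(\zeta)=\int_0^\infty\frac{\chi(t)\,dt}{t+\zeta^2}.
   \label{cauchy}
\end{equation}
Expanding (\ref{cauchy}) in powers of $\zeta^{-2}$ as $\zeta\to+\infty$, we obtain $\int_0^\infty t^k\chi\,dt=0$
for all integers $k\ge0$. By integration by parts, the same holds for every derivative of $\chi$.

Next define
\begin{equation}
   G(v)=\int_0^v\frac{\chi'(t)\,dt}{\sqrt{v-t}},\qquad\text{so that}\qquad
   G^{(k)}(v)=\int_0^v\frac{\chi^{(k+1)}(t)\,dt}{\sqrt{v-t}} .
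   \label{G}
\end{equation}
All the derivatives of $G$ vanish at $v=0$. They also decrease faster than any power as $v\to\infty$. Indeed, the
part $t>v/2$ of the integral does so. For $t<v/2$ we replace $(v-t)^{-1/2}$ by its Taylor polynomial of degree
$m-1$ in $t$, with an error $O(t^mv^{-m-1/2})$. Since the moments vanish, the polynomial contributes only
a rapidly decreasing tail. Thus $G^{(k)}=O(v^{-m-1/2})$ for every $m$.

Abel's formula applied to (\ref{G}) gives $\chi(t)=\pi^{-1}\int_0^tG(v)(t-v)^{-1/2}dv$. We substitute this in
(\ref{cauchy}) and use $\int_v^\infty(t-v)^{-1/2}(t+\zeta^2)^{-1}dt=\pi(v+\zeta^2)^{-1/2}$. The result is
\begin{equation}
   \int_0^\infty\frac{G(v)\,dv}{\sqrt{v+\zeta^2}}=H(\zeta),\qquad\zeta>0 .
   \label{GH}
\end{equation}

Now take a point $x_0$ with $\rho(x_0)=1$, and set
\[
   h(x)=\rho(x)\,\frac{d}{dx}\,G\bigl(v(x)\bigr)\quad\text{for } x<x_0,\qquad h(x)=0\quad\text{for } x\ge x_0 .
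\]
The function $h$ is smooth, because all the derivatives of $G$ vanish at $v(x_0)=0$. It decreases faster than any
power as $x\to-\infty$. For $|\eta|\max|h|<1$ the metric
\begin{equation}
   ds^2=N^2\left[dt^2-(1+\eta h)^2dx^2-\rho^2d\Omega^2\right]
   \label{twin}
\end{equation}
is again of the form (\ref{metric}), in the coordinate $\int(1+\eta h)\,dx$. Rays from space-1 with $b\ge1$ never
enter the region $x<x_0$, so they are unchanged. For $b<1$ we introduce
\begin{equation}
   W(b)=\int_{-\infty}^{\infty}h\sqrt{1-b^2/\rho^2}\;dx
       =-\int_0^\infty G'(v)\sqrt{v+\zeta^2}\;dv=\frac12H(\zeta).
   \label{W}
\end{equation}
The substitution $v=v(x)$ needs no monotonicity, since the integrand is a function of $v$ times $dv/dx$. The last
step is an integration by parts followed by (\ref{GH}).

The angle (\ref{Phi}) and the travel time $T=\int(1-b^2/\rho^2)^{-1/2}dx$ are linear in the radial line element.
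Their changes are therefore exactly
\begin{equation}
   \Delta\Phi=-\eta W',\qquad \Delta\Phi'=-\eta W'',\qquad \Delta T=\eta\,(W-bW').
\end{equation}
By (\ref{H}), $W$ has a triple zero at each $b_n$, so all three changes vanish there. The new function $\Phi$ is
still strictly increasing, so no additional images appear. In view of (\ref{flux}), all the positions, fluxes and
arrival times are preserved. On the other hand, $W$ is not constant, so $\Delta\Phi\not\equiv0$ for $\eta\ne0$.

The same construction works for each of the linearly independent functions $H(\zeta)(1+\zeta)^{-j}$,
$j=0,1,2,\dots$, and for their small finite linear combinations. Different combinations give different $W'$,
because all the $W$ vanish at $b_1$. This proves (b).

It remains to prove (c). An analytic $\rho$ has finitely many global minima. The part of (\ref{Psi}) that comes
from outside small neighborhoods of them is holomorphic at $\zeta=0$. Near a minimum there is an analytic
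coordinate $u$ with $v=u^{2m}$, and each side of the minimum contributes
\[
   \int_0^a\frac{A(u)\,du}{\sqrt{u^{2m}+\tau^{2m}}},\qquad \tau=\zeta^{1/m},\qquad
   A(u)=\sum_kA_ku^k,\qquad \sum_k|A_k|a^k<\infty .
\]
The part $u<2\tau$ equals $\tau^{1-m}\int_0^2A(\tau t)(1+t^{2m})^{-1/2}dt$, which is meromorphic at $\tau=0$.
For $u>2\tau$ we expand the root, with coefficients $c_j=\binom{-1/2}{j}$, $|c_j|\le1$, and integrate term by
term. With $d=k+1-m-2mj$, the term with indices $j,k$ is
\[
   \frac{c_jA_k}{d}\left[(\tau/a)^{2mj}a^{k+1-m}-2^{-2mj}(2\tau)^{k+1-m}\right]
\]
if $d\ne0$, and $c_jA_k\tau^{2mj}\ln(a/2\tau)$ if $d=0$. These series converge absolutely for $0<2|\tau|<a$.

Let $M$ be a common multiple of all the numbers $m$ for both WHs, and put $\xi=\zeta^{1/M}$. We have shown that
$\Psi-\tilde\Psi=P(\xi)+Q(\xi)\ln\xi$, where $P$ and $Q$ are meromorphic at $\xi=0$. Unless $P=Q=0$, this
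expression is asymptotic to a nonzero multiple of $\xi^r$ or of $\xi^r\ln\xi$, and so it has no small positive
zeros. But it vanishes at all $\zeta_n\to0$. Hence $\Psi=\tilde\Psi$ near zero, and by analyticity everywhere.

Finally, let us recall what the function $\Phi$ itself determines. Its Taylor coefficients at $b=0$ give all the
moments of $\mu$, and hence $\mu$. Knowing $\mu$ is equivalent to knowing, for every $r$, the total length
$L(r)=\int_{s\ge r^{-2}}s^{-1}d\mu$ of the set where $\rho(x)\le r$. This is the rearrangement ambiguity of
\cite{GM,Croke}. If $\rho$ is even and increases strictly for $x>0$, then $L(\rho(x))=2|x|$, so $\rho$ is
determined. The factor $N$ does not affect the paths of the rays at all.

Thus the exact ring edges of the Ellis WH identify the profile $\rho=\sqrt{x^2+q^2}$ among analytic
mirror-symmetric WHs with one photon sphere. Among smooth WHs they do not even determine $L(r)$. In particular,
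the metrics (\ref{twin}) are neither rearrangements nor conformal rescalings of the original one.

\section{Conclusion}

The ring structure found in \cite{Repin} for one metric obeys restrictions common to all static spherical WHs.
The conditions (\ref{next}) describe every possible finite pattern of rings, so no further model-independent
restriction on such a pattern exists. The simplest tests, (\ref{stars}) and (\ref{three}), contain only ratios of
angular radii and of fluxes, which are the quantities an interferometer measures. If a pattern violates them, it
is not the corresponding image of distant sources in any WH of the form (\ref{metric}). If it satisfies them,
a massless WH producing it exists, although this does not exclude other explanations.

Determining the shape of the WH is harder. When the integral (\ref{S}) converges, even exact knowledge of all the
rings, together with the fluxes and delays of all the images of finitely many stars, leaves an
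infinite-dimensional freedom in the bending law. Analyticity removes this freedom.

We have used geometrical optics and imposed no equation of state. A particular matter model may narrow the set of
allowed patterns. Rotating WHs require a separate study.

\begin{thebibliography}{99}

\bibitem{Repin} S.V. Repin, M.A. Bugaev, I.D. Novikov, I.D. Novikov jr., \textit{Silhouettes of wormholes
traversed for radiation}, arXiv:2205.10168.

\bibitem{Ellis} H.G. Ellis, J. Math. Phys. \textbf{14}, 104 (1973).

\bibitem{Bronnikov} K.A. Bronnikov, Acta Phys. Pol. B \textbf{4}, 251 (1973).

\bibitem{MT} M.S. Morris, K.S. Thorne, Am. J. Phys. \textbf{56}, 395 (1988).

\bibitem{Perlick} V. Perlick, \textit{On the exact gravitational lens equation in spherically symmetric and
static spacetimes}, Phys. Rev. D \textbf{69}, 064017 (2004).

\bibitem{Muller} T. M\"uller, \textit{Exact geometric optics in a Morris--Thorne wormhole spacetime},
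Phys. Rev. D \textbf{77}, 044043 (2008).

\bibitem{Shatskiy} A. Shatskiy, \textit{Image of another universe being observed through a wormhole throat},
arXiv:0809.0362.

\bibitem{Tsukamoto} N. Tsukamoto, T. Harada, \textit{Light curves of light rays passing through a wormhole},
arXiv:1607.01120.

\bibitem{Shaikh} R. Shaikh, P. Banerjee, S. Paul, T. Sarkar, \textit{Strong gravitational lensing by wormholes},
arXiv:1905.06932.

\bibitem{Huang} H. Huang, J. Kunz, J. Yang, C. Zhang, \textit{Light ring behind wormhole throat: geodesics,
images and shadows}, arXiv:2303.11885.

\bibitem{Bugaev} M.A. Bugaev et al., arXiv:2305.18041; arXiv:2412.06872.

\bibitem{Ishkaeva} V.A. Ishkaeva, S.V. Sushkov, \textit{Image of a wormhole with an arbitrary throat profile},
arXiv:2605.16413.

\bibitem{Aratore} F. Aratore, O.Yu. Tsupko, V. Perlick, \textit{Constraining spherically symmetric metrics by
the gap between photon rings}, arXiv:2402.14733.

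\bibitem{Ghosh} A. Ghosh, U. Debnath, \textit{An Abel-inversion formalism for spacetime metric reconstruction
from light deflection}, arXiv:2609.16844.

\bibitem{GM} M.L. Gerver, V.M. Markushevich, Dokl. Akad. Nauk SSSR \textbf{163}, 1377 (1965);
\textbf{175}, 334 (1967).

\bibitem{Croke} C.B. Croke, \textit{Scattering rigidity with trapped geodesics}, arXiv:1103.5511.

\bibitem{GK} M.L. Gerver, E.A. Kudryavtseva, \textit{A universal sequence in the classical travel-time inversion
problem}, Sb. Math. \textbf{188}, 483 (1997).

\bibitem{KS} S. Karlin, W.J. Studden, \textit{Tchebycheff Systems: With Applications in Analysis and Statistics}
(Interscience, New York, 1966).

\bibitem{Rudin} W. Rudin, \textit{Real and Complex Analysis}, 3rd ed. (McGraw-Hill, New York, 1987).

\bibitem{PS} G. P\'olya, G. Szeg\H{o}, \textit{Problems and Theorems in Analysis II} (Springer, Berlin, 1976).

\end{thebibliography}

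\end{document}
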